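\documentclass[12pt,a4paper]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\large{\textbf{FLOW NUMBERS OF SIGNED EULERIAN GRAPHS:\\
A SHORT PROOF}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
M\'a\v cajov\'a and \v Skoviera determined the flow number of every
signed eulerian graph. Their proof depends on a difficult
decomposition theorem for $6$-regular graphs, which McCarty later
derived from a min-max theorem. We give a short and elementary proof
of the whole classification that needs neither result. A nowhere-zero
$4$-flow is read off from a single eulerian trail, and the graphs with
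flow number $3$ are characterised by means of a Chevalley-type
counting argument. The decomposition theorem follows as a corollary.

\vskip8pt\noindent{\bf Keywords:} Eulerian graph; signed graph;
nowhere-zero flow; modulo $3$-orientation; Chevalley's theorem
\end{abstract}

\section{Introduction}

Nowhere-zero flows go back to the work of Tutte \cite{Tutte}. In 1983,
Bouchet \cite{Bouchet} developed their theory for signed graphs, in
which the two halves of a negative edge point in opposite directions.
The basic invariant of the theory is the flow number $\Phi(G)$, the
least $k$ for which $G$ has an integer flow with all values in
$\{\pm1,\ldots,\pm(k-1)\}$. Bouchet conjectured that $\Phi(G)\le 6$
whenever $\Phi(G)$ is defined. DeVos et al.\ \cite{DLLLZZ} obtained
the bound $11$, and recent preprints lower it to $9$ \cite{HLLZ} and
to $8$ \cite{Eight}.

Every unsigned eulerian graph has flow number $2$. Xu and Zhang
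\cite{Xu} showed that a signed eulerian graph has this property
exactly when its negative edges are even in number. The remaining
cases were settled by M\'a\v cajov\'a and \v Skoviera \cite{MS}, whose
classification is the subject of this paper.

\begin{maintheorem}
{\rm (M\'a\v cajov\'a and \v Skoviera \cite{MS})}
The following hold for every signed eulerian graph $G$.
\begin{itemize}
\item[{\rm (a)}] There is no nowhere-zero integer flow on $G$ if and
    only if $G$ is unbalanced and becomes balanced after the deletion
    of a suitable edge.
\item[{\rm (b)}] $\Phi(G)=2$ if and only if the number of negative
    edges of $G$ is even.
\item[{\rm (c)}] $\Phi(G)=3$ if and only if $G$ is an edge-disjoint
    union of three eulerian subgraphs that have a vertex in common and
    contain an odd number of negative edges each.
\item[{\rm (d)}] In all other cases $\Phi(G)=4$.
\end{itemize}
\end{maintheorem}

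The proof in \cite{MS} has two long parts. To construct a $4$-flow, it
finds two edge-disjoint unbalanced circuits by a case analysis, turns
them into a decomposition into three eulerian subgraphs, and then into
a cover by two. To prove (c), it reduces the problem to the statement
that a connected $6$-regular graph of odd order splits into three
closed trails of odd length through one vertex. That statement is the
main result of a separate paper \cite{MSodd}, where it is proved by
splitting off vertices in $6$-edge-connected graphs and by a separate
treatment of $2$-edge-cuts and $4$-edge-cuts. In 2024, McCarty
\cite{McCarty} extended it to all even valencies, using a min-max
theorem whose proof rests on a new matroid. As far as we know, every
earlier proof of (c) passes through \cite{MSodd} or \cite{McCarty}.

We replace both parts with short arguments. For the $4$-flow, we cover
an eulerian trail by closed portions that have an even number of
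negative edges, and we give one portion weight $2$ and all the others
weight $1$. For (c), we take an orientation in which in-degree and
out-degree agree modulo $3$, and we repeatedly split off an incoming
half-edge together with an outgoing one. This process stops when every
vertex is a source or a sink, which is the point where \cite{MS}
appeals to \cite{MSodd}. Our key observation is that such a graph has
at least three times as many edges as vertices. Unless it has only one
vertex, a counting argument then supplies a set of edges whose
reversal allows the process to continue. The only results we use
without proof are Euler's theorem on closed trails and Harary's
description of balanced graphs.

Several ingredients are borrowed. The splitting-off step comes from
\cite[Section~5]{MS}, and a minimal cover by arcs is used in
\cite[Section~4]{MS}, where the object covered is an unbalanced
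circuit. The counting argument is the one by which Alon, Friedland,
and Kalai \cite{AFK1,AFK2} found regular subgraphs. The new steps are
the use of this argument to reorient the graph
(Lemma~\ref{lemma:mixed}) and the direct construction of the $4$-flow
(Theorem~\ref{thm:4-flows}).

Sections~2 and~3 contain the definitions and the easy, known parts of
the classification. Section~4 constructs the $4$-flow. Section~5
treats $3$-flows and completes the proof of the Main Theorem.
Section~6 shows that the same arguments also cover flows in arbitrary
abelian groups.

\medskip

A few conventions remain to be fixed. Graphs are finite, with loops
and parallel edges allowed. Each edge, loops included, consists of two
\textit{half-edges}, and the valency of a vertex is the number of
half-edges at it. An \textit{eulerian} graph is a connected graph with
at least one edge in which all valencies are even. By Euler's theorem,
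these are the graphs formed by the edges of a closed trail, called an
\textit{eulerian trail}. A \textit{segment} of a trail is a subtrail
made of one or more consecutive edges. An \textit{arc} of a closed
trail is defined in the same way, except that the edges are read
cyclically. We often identify a trail with its set of edges, and we
write $\chi_F$ for the function equal to $1$ on an edge set $F$ and to
$0$ on all other edges.

\section{Fundamentals of signed graphs}

In a \textit{signed graph} each edge $e$ carries a sign
$\sigma(e)\in\{+1,-1\}$. A trail or a subgraph is \textit{even} or
\textit{odd} according to the parity of its number of negative edges;
its length plays no role. A signed graph is \textit{balanced} if all
its circuits are even, and \textit{unbalanced} otherwise. An odd
eulerian graph is unbalanced, because it decomposes into circuits.
Following \cite{MS}, we call $G$ \textit{tightly unbalanced} if $G$ is
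unbalanced but $G-e$ is balanced for some edge $e$.

\begin{theorem}\label{thm:harary}
{\rm (Harary \cite{Harary})} A signed graph $G$ is balanced if and
only if there is a function $s\colon V(G)\to\{+1,-1\}$ such that
$\sigma(e)=s(x)s(y)$ for every edge $e=xy$.
\end{theorem}

\begin{corollary}\label{cor:trail}
If the graph formed by a trail $T$ is unbalanced, then $T$ has an odd
closed segment.
\end{corollary}

\begin{proof}
Let $T=v_0e_1v_1\ldots e_kv_k$ and suppose that all its closed
segments are even. Then $s(v_i)=\sigma(e_1)\cdots\sigma(e_i)$ is a
well-defined function on the vertices of $T$, and
$\sigma(e_i)=s(v_{i-1})s(v_i)$ for each $i$. So $T$ forms a balanced
graph.
\end{proof}

\section{Flows and flow-admissible signed graphs}

An \textit{orientation} of a signed graph $G$ gives each half-edge $h$
a value $\tau(h)\in\{+1,-1\}$ so that
\begin{equation}\label{eq:orientation}
\tau(h)\tau(h')=-\sigma(e)
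\end{equation}
whenever $h$ and $h'$ are the two halves of an edge $e$. We call $h$
\textit{outgoing} if $\tau(h)=+1$ and \textit{incoming} otherwise. For
a function $\phi$ from $E(G)$ to an abelian group $A$, put
\[
\partial\phi(v)=\sum_{h\text{ at }v}\tau(h)\phi(e_h),
\]
where $e_h$ is the edge containing $h$. The function $\phi$ is an
\textit{$A$-flow} if $\partial\phi=0$, and it is \textit{nowhere-zero}
if it never takes the value $0$. A \textit{$k$-flow} is a $\Z$-flow
with all absolute values less than $k$. A graph with a nowhere-zero
$\Z$-flow is \textit{flow-admissible}, and its \textit{flow number}
$\Phi(G)$ is the least $k$ for which it has a nowhere-zero $k$-flow.

To \textit{reverse} an edge is to negate $\tau$ on both of its halves.
If the value of $\phi$ on that edge is negated as well, $\partial\phi$
does not change. A flow can therefore be transferred to any other
orientation by changing the signs of some of its values.

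Let $T$ be a trail that traverses the edges $e_1,\ldots,e_k$ in this
order, going along $e_i$ from the half-edge $h_i$ to the half-edge
$h_i'$. We say that $T$ is \textit{consistently directed} if
$\tau(h_1)=+1$ and $\tau(h_{i+1})=-\tau(h_i')$ for all $i<k$. Together
with \eqref{eq:orientation}, these rules determine an orientation of
the edges of $T$, so every trail can be directed consistently.

\begin{lemma}\label{lemma:segment}
Let $T$ be a consistently directed trail.
\begin{itemize}
\item[{\rm (i)}] If $S$ is an even closed segment of $T$, then
    $\chi_S$ is a $\Z$-flow.
\item[{\rm (ii)}] If $T$ is closed and odd, then $\partial\chi_T$
    equals $2$ at the origin of $T$ and $0$ at all other vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S=e_i\ldots e_j$ be a closed segment with origin $v$. In
$\partial\chi_S$ the terms coming from $h_t'$ and $h_{t+1}$ cancel for
$i\le t<j$, which leaves only $\tau(h_i)+\tau(h_j')$ at $v$. Since
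$\tau(h_{t+1})=-\tau(h_t')=\sigma(e_t)\tau(h_t)$, this sum equals
$\tau(h_i)\bigl(1-\sigma(e_i)\cdots\sigma(e_j)\bigr)$. Both statements
follow.
\end{proof}

\begin{lemma}\label{lemma:sum}
Let $\phi$ be an $A$-flow on $G$, where $A$ has no element of order
$2$. Let $s\colon V(G)\to\{+1,-1\}$ be any function, and let $D$ be
the set of edges $e=xy$ with $\sigma(e)\ne s(x)s(y)$. Then
$\sum_{e\in D}\pm\phi(e)=0$ for a suitable choice of signs.
\end{lemma}

\begin{proof}
Consider the equation $\sum_v s(v)\partial\phi(v)=0$. By
\eqref{eq:orientation}, an edge $e=xy$ contributes
$\pm\bigl(s(x)-\sigma(e)s(y)\bigr)\phi(e)$ to the left side. This is
$\pm2\phi(e)$ if $e\in D$ and $0$ otherwise. The factor $2$ can be
cancelled.
\end{proof}

The two lemmas yield the easy parts of the Main Theorem.

\begin{corollary}\label{cor:tight}
{\rm (Bouchet \cite{Bouchet})} A tightly unbalanced graph has no
nowhere-zero $A$-flow if $A$ has no element of order $2$. In
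particular, it is not flow-admissible.
\end{corollary}

\begin{proof}
Let $G-e$ be balanced, and let $s$ be given by
Theorem~\ref{thm:harary} for $G-e$. As $G$ is unbalanced, the set $D$
in Lemma~\ref{lemma:sum} is $\{e\}$. Hence every $A$-flow vanishes
on~$e$.
\end{proof}

\begin{corollary}\label{cor:even}
{\rm (Xu and Zhang \cite{Xu})} A signed eulerian graph has a
nowhere-zero $2$-flow if and only if it is even.
\end{corollary}

\begin{proof}
If the graph is even, apply Lemma~\ref{lemma:segment}(i) to an
eulerian trail. Conversely, apply Lemma~\ref{lemma:sum} with
$s\equiv+1$ to a nowhere-zero $2$-flow. It gives a vanishing sum with
one term $\pm1$ for each negative edge, so the number of such edges is
even.
\end{proof}

\section{Nowhere-zero 4-flows}

We now show that Corollary~\ref{cor:tight} describes the only
obstruction to a nowhere-zero $4$-flow on an eulerian graph.

\begin{theorem}\label{thm:4-flows}
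Every signed eulerian graph that is not tightly unbalanced has a
nowhere-zero $4$-flow.
\end{theorem}

\begin{proof}
Let $G$ be such a graph. By Corollary~\ref{cor:even} we may assume
that $G$ is odd. Then $G$ is unbalanced, and hence so is $G-e$ for
every edge $e$. Fix an eulerian trail $W$, and call an arc of $W$
\textit{good} if it is closed and even. Since $W$ is odd, a good arc
is never the whole of $W$. Let $W_e$ be the arc consisting of all
edges except $e$. The arcs that avoid $e$ are exactly the segments
of~$W_e$.

Every edge $e$ lies in a good arc. Indeed, $W_e$ forms the unbalanced
graph $G-e$, so it has an odd closed segment by
Corollary~\ref{cor:trail}. The complementary arc of $W$ is closed,
even, and contains~$e$.

Let $\mathcal{S}$ be a minimal family of good arcs covering $E(G)$. No
edge lies in three members of $\mathcal{S}$. To see this, consider the
members that contain a given edge, and take one that reaches furthest
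forwards from this edge and one that reaches furthest backwards. Their
union contains any other such member, which would then be redundant.

Choose $R\in\mathcal{S}$. By minimality, some edge $e$ of $R$ lies in
no other member, so all other members are segments of $W_e$. Direct
$W_e$ consistently and orient $e$ arbitrarily. By
Lemma~\ref{lemma:segment}(i),
\[
\phi=\sum_{S\in\mathcal{S}-\{R\}}\chi_S
\]
is a flow. Each edge is covered once or twice, so $\phi$ takes values
in $\{1,2\}$ outside $R$ and in $\{0,1\}$ on $R$. As $R$ is an even
closed trail, Corollary~\ref{cor:even} provides a flow $\psi$ that is
$\pm1$ on $R$ and $0$ elsewhere; we express it in the present
orientation. The flow $\phi+2\psi$ takes values in $\{1,2\}$ outside
$R$ and in $\{-2,-1,2,3\}$ on $R$, so it is a nowhere-zero $4$-flow.
\end{proof}

\section{Nowhere-zero 3-flows}

A signed eulerian graph is \textit{triply odd} if its edges can be
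partitioned into three odd closed trails with a common origin. By
Euler's theorem, this is the condition in part (c) of the Main
Theorem. Its sufficiency is proved as in \cite{MS}.

\begin{proposition}\label{prop:sufficiency}
Every triply odd graph has flow number $3$.
\end{proposition}

\begin{proof}
Direct the three trails $T_1$, $T_2$, and $T_3$ consistently. By
Lemma~\ref{lemma:segment}(ii), $\chi_{T_1}+\chi_{T_2}-2\chi_{T_3}$ is
a nowhere-zero $3$-flow. The graph is odd, so by
Corollary~\ref{cor:even} it has no nowhere-zero $2$-flow.
\end{proof}

For the converse we work modulo $3$. A \textit{modulo $3$-orientation}
is an orientation in which
\[
\sum_{h\text{ at }v}\tau(h)\equiv 0\pmod 3
\]
for every vertex $v$. A nowhere-zero $\Z_3$-flow yields such an
orientation when we reverse the edges of value $-1$. In particular,
every graph with a nowhere-zero $3$-flow has a modulo $3$-orientation.

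The next lemma is the argument of Alon, Friedland, and Kalai
\cite{AFK1,AFK2}, written for signed graphs. It is a special case of
the theorems of Chevalley \cite{Chevalley} and Olson \cite{Olson}, and
we include its standard proof.

\begin{lemma}\label{lemma:count}
In an oriented signed graph with $n$ vertices, every set $M$ of more
than $2n$ edges has a nonempty subset $F$ such that
$\partial\chi_F(v)\equiv0\pmod 3$ for all vertices~$v$.
\end{lemma}

\begin{proof}
Take a variable $x_e$ for each $e\in M$, and put $x_e=0$ for
$e\notin M$. Each $\partial x(v)$ is a linear form in these variables.
Over the field $\Z_3$, define
\[
P(x)=\prod_v\bigl(1-(\partial x(v))^2\bigr).
\]
For $F\subseteq M$, the value $P(\chi_F)$ is $1$ if all the
congruences hold and $0$ otherwise. The degree of $P$ is at most
$2n<|M|$, so every monomial of $P$ omits some variable $x_e$. Such a
monomial has equal values at $\chi_F$ and $\chi_{F\cup\{e\}}$ for
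every $F\subseteq M-\{e\}$. Summing over the monomials gives
\[
\sum_{F\subseteq M}(-1)^{|F|}P(\chi_F)=0.
\]
The empty set contributes $1$, so $P(\chi_F)\ne0$ for some nonempty
$F$.
\end{proof}

Call a vertex \textit{mixed} if it has both an incoming and an
outgoing half-edge. The following lemma takes the place of the
decomposition theorem of \cite{MSodd}.

\begin{lemma}\label{lemma:mixed}
If a signed eulerian graph $G$ with $n\ge2$ vertices has a modulo
$3$-orientation, then it has one with a mixed vertex.
\end{lemma}

\begin{proof}
Suppose that the given orientation has no mixed vertex. Then every
valency is divisible by $3$. It is also even and positive, and hence
at least $6$. Therefore
\[
|E(G)|-1\ge 3n-1>2n.
\]
Lemma~\ref{lemma:count}, applied to all edges but one, gives a
nonempty proper subset $F$ of $E(G)$ with $\partial\chi_F\equiv0\pmod
3$. Reverse the edges of $F$. This changes the sum of $\tau$ at each
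vertex $v$ by $-2\,\partial\chi_F(v)$, so we again have a modulo
$3$-orientation. Since $G$ is connected, some vertex is incident both
with an edge in $F$ and with an edge outside $F$. All its half-edges
had the same value of $\tau$ before the reversal, so it is now mixed.
\end{proof}

\begin{theorem}\label{thm:3-flows}
Every odd eulerian graph with a modulo $3$-orientation is triply odd.
\end{theorem}

\begin{proof}
Let $G$ be such a graph. We use induction on the number $m$ of its
edges.

\medskip

\textbf{Case 1.} \textit{No modulo $3$-orientation of $G$ has a mixed
vertex.} By Lemma~\ref{lemma:mixed}, $G$ has just one vertex. As this
vertex is not mixed, all $m$ loops are negative by
\eqref{eq:orientation}, and $3$ divides $2m$. So $m$ is odd and at
least $3$. We take two single loops as two of the trails and the other
$m-2$ loops as the third.

\medskip

\textbf{Case 2.} \textit{Some modulo $3$-orientation of $G$ has a
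mixed vertex $v$.} Choose an incoming half-edge $h$ and an outgoing
half-edge $k$ at $v$, and let $e$ and $f$ be the edges that contain
them.

If $e=f$, then $e$ is a positive loop, and $G-e$ is an odd eulerian
graph with a modulo $3$-orientation. By induction $G-e$ is triply odd.
One of its three trails visits $v$, and we insert $e$ into that trail.

Let $e\ne f$, and let $h'$ and $k'$ be the other halves of $e$ and
$f$. Form a graph $G'$ by deleting $h$ and $k$ and joining $h'$ and
$k'$ into a new edge $g$ of sign $\sigma(e)\sigma(f)$. We have
\[
\tau(h')\tau(k')=\sigma(e)\sigma(f)\tau(h)\tau(k)=-\sigma(g),
\]
so $\tau$ restricts to an orientation of $G'$. It is a modulo
$3$-orientation because $\tau(h)+\tau(k)=0$. Moreover, $G'$ is odd,
has $m-1$ edges, and has only even valencies.

Since $G$ is connected, every component of $G'$ contains $v$ or $g$.
Thus there are at most two components, and exactly one of them is odd.
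By induction, the odd component decomposes into three odd closed
trails with a common origin. If there is a second component and it has
edges, let $T$ be an eulerian trail of it; this trail is even. In
whichever of these trails contains $g$, replace $g$ with the edges $e$
and $f$, passing through $v$ between them. All parities and origins
are preserved, and the trails now partition $E(G)$.

If there is no trail $T$, we are done. Otherwise one of the two
components contained $v$ and the other contained $g$. Hence $v$ now
lies on $T$ and also on one of the three odd trails. Inserting $T$
into that trail at $v$ keeps it odd, and shows that $G$ is triply odd.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (a) follows from Corollary~\ref{cor:tight} and
Theorem~\ref{thm:4-flows}, and part (b) is Corollary~\ref{cor:even}.
If $\Phi(G)=3$, then $G$ is odd by (b) and has a modulo
$3$-orientation, so it is triply odd by Theorem~\ref{thm:3-flows}.
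With Proposition~\ref{prop:sufficiency}, this proves (c). If none of
the conditions in (a)--(c) holds, then $G$ has a nowhere-zero $4$-flow
by Theorem~\ref{thm:4-flows}, and its flow number is neither $2$ nor
$3$. This proves (d).
\end{proof}

The theorem on which the original proof depended is a special case of
Theorem~\ref{thm:3-flows}.

\begin{corollary}
{\rm (M\'a\v cajov\'a and \v Skoviera \cite{MSodd})} The edges of a
connected $6$-regular graph with an odd number of vertices can be
partitioned into three closed trails of odd length with a common
origin.
\end{corollary}

\begin{proof}
Make all edges negative and all half-edges outgoing. This is a modulo
$3$-orientation. The number of edges is three times the number of
vertices, so the signed graph is odd and Theorem~\ref{thm:3-flows}
applies.
\end{proof}

\section{Group-valued flows}

Our arguments also give the description of group-valued flows in
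\cite[Theorem~6.1]{MS}. Because Theorem~\ref{thm:3-flows} starts from
a modulo $3$-orientation, we do not need the theorem of Xu and Zhang
\cite{Xu} that converts $\Z_3$-flows into integer $3$-flows. Part (b)
below includes the even graphs, which the statement in \cite{MS}
leaves out.

\begin{theorem}
Let $A$ be a nontrivial abelian group and $G$ a signed eulerian graph.
\begin{itemize}
\item[{\rm (a)}] If $A$ has an element of order $2$, then $G$ has a
    nowhere-zero $A$-flow.
\item[{\rm (b)}] If $A\cong\Z_3$, then $G$ has a nowhere-zero $A$-flow
    exactly when it is even or triply odd.
\item[{\rm (c)}] For every other $A$, the graph $G$ has a nowhere-zero
    $A$-flow exactly when it is not tightly unbalanced.
\end{itemize}
\end{theorem}

\begin{proof}
(a) All valencies are even, so a constant function whose value has
order $2$ is a flow.

(b) An even or triply odd graph has a nowhere-zero $3$-flow, which we
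reduce modulo $3$. The converse follows from
Theorem~\ref{thm:3-flows}.

(c) Necessity is Corollary~\ref{cor:tight}. Assume that $G$ is not
tightly unbalanced. If $G$ is even, multiply a nowhere-zero $2$-flow
by any nonzero element of $A$. If $G$ is odd, take the flows $\phi$
and $\psi$ from the proof of Theorem~\ref{thm:4-flows}. When $A$ has
an element $a$ of order at least $4$, possibly infinite, the flow
$(\phi+2\psi)a$ is nowhere-zero. Otherwise all nonzero elements of $A$
have order $3$, and $A$ has two elements $a$ and $b$ that are linearly
independent over $\Z_3$. On each edge $\phi$ or $\psi$ is nonzero
modulo $3$, so $\phi a+\psi b$ is nowhere-zero.
\end{proof}

\end{document}
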